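\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\sbs{\subset}
\def\ti{\times}
\def\obr{^{-1}}
\def\al{\alpha}
\def\si{\sigma}

\begin{document}

\title[A H\"older homeomorphism of the Urysohn space]
{The Urysohn space is homeomorphic to $C[0,1]$\\
with H\"older bounds on bounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Urysohn space $U$ is the unique complete separable metric space in
which every one-point extension of a finite subspace is realized.
Uspenskij proved that it is homeomorphic to $l_2$. We show that for
every $\al<\log2/\log3$ there is a homeomorphism of $U$ onto $C[0,1]$
which, together with its inverse, is $\al$-H\"older on every bounded
set. Here $C[0,1]$ can be replaced by the Gurari\u\i{} space, or by any
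separable $L_1$-predual with non-separable dual, but by no reflexive
space.
\end{abstract}

\maketitle

\section{Introduction}

A function $\rho$ on a subset $E$ of a metric space is a
{\it Kat\v etov function} if
$|\rho(x)-\rho(y)|\le d(x,y)\le\rho(x)+\rho(y)$ for $x,y\in E$.
Up to isometry there is just one complete separable metric space $U$
in which every Kat\v etov function on a finite subset has the form
$d(z,\cdot)$ for some point $z$. This is the Urysohn space \cite{Ur}.
It is homogeneous, and every separable metric space embeds in it
isometrically. Uspenskij \cite{Usp} proved that $U$ is homeomorphic to
$l_2$. Our purpose is to find a homeomorphism of $U$ onto a Banach space
which distorts distances in a controlled way.

Let $0<\al\le1$. A map $f$ between metric spaces with base points will
be called {\it $\al$-regular} if it preserves the base point $o$ and,
for some constant $C$,
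$$
d(f(x),f(y))\le C\,\bigl(d(x,o)+d(y,o)\bigr)^{1-\al}\,d(x,y)^\al
\qquad\text{for all }x,y.
$$
Such a map takes bounded sets to bounded sets and is $\al$-H\"older on
each of them. In a group the base point is $0$. We prove that for every
$\al<\log2/\log3=0.63\dots$ there is a bijection $h:U\to C[0,1]$ such
that $h$ and $h\obr$ are $\al$-regular. By Kadec's theorem all separable
infinite-dimensional Banach spaces are homeomorphic (see \cite{BP}), so
this contains Uspenskij's theorem.

Uspenskij's argument rests on Toru\'nczyk's characterization of $l_2$
\cite{Tor} and yields no modulus of continuity. Niemiec gave another
proof \cite{N3} and determined the topology of the sets in the algebra
generated by the balls of $U$ \cite{N2}. Melleray \cite{M2} showed that
the isometry group of $U$ is homeomorphic to $l_2$ as well. These
results are topological. We know of no earlier homeomorphism between
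$U$ and a Banach space that is uniformly continuous on bounded sets in
both directions. For such a homeomorphism the Hilbert space has to be
given up: $U$ contains the unit ball of the James space, and Kalton
\cite{K2} proved that this ball embeds uniformly in no reflexive space.

The strongest statement one could hope for is that $U$ is bi-Lipschitz
equivalent to a Banach space. We neither prove nor disprove this, and
we do not claim that the bound $\log2/\log3$ is optimal.
Remark~\ref{nolip} shows that our method cannot reach $\al=1$.

We use the following known facts. Banach spaces are real, and products
carry the maximum metric. A complete separable metric space is isometric
to $U$ as soon as it has a dense subset $D$ such that every Kat\v etov
function on a finite subset of $D$ is a uniform limit of functions
$d(z,\cdot)$; see \cite{Ur,M1}. We call this {\it Urysohn's test}.
A metric space has the {\it ball property} if finitely many closed
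balls $B(x_i,r_i)$ have a common point whenever
$d(x_i,x_k)\le r_i+r_k$ for all $i,k$. The space $U$ has this property,
because $\min_i(r_i+d(x_i,\cdot))$ is a Kat\v etov function.
An {\it $L_1$-predual} is a Banach space whose dual is isometric to some
$L_1(\mu)$. Every $L_1$-predual has the ball property \cite{L}.
A separable $L_1$-predual with non-separable dual contains a
complemented copy of $C(\Delta)$, where $\Delta$ is the Cantor set
\cite{LL}. By Milyutin's theorem, $C(\Delta)$ is isomorphic to $C(K)$
for every uncountable compact metrizable $K$; see \cite{AK}.

A {\it normed group} is an abelian group with an invariant metric; we
write $|a|=d(a,0)$. A normed group isometric to $U$ is a {\it Urysohn
group}. Such groups were discovered by Cameron and Vershik \cite{CV};
see also \cite{N1,D}. Our plan is to represent a Urysohn group as a
quotient of a Banach space and to apply the criterion below. The use of
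nonlinear sections of linear quotient maps to produce homeomorphisms
goes back to Aharoni and Lindenstrauss \cite{AL}, and Kalton \cite{K1}
used snowflaked metrics to get sections that are uniformly continuous on
balls. For a linear operator $Q$ and Lipschitz maps, the formula in the
proof is an instance of the absorption lemma of \cite{O}.

\begin{thm}[{\bf Criterion}]\label{crit}
Let $X$ be a Banach space. Suppose that
\begin{enumerate}
\item[(i)] $U\ti U$ and $X\ti U$ are bi-Lipschitz equivalent to $U$;
\item[(ii)] there is a Lipschitz homomorphism $Q$ of the additive group
of $X$ to a Urysohn group $A$;
\item[(iii)] there is an $\al$-regular map $\si:A\to X$ with
$Q\si=\mathrm{id}_A$.
\end{enumerate}
Then there is a bijection $h:U\to X$ such that $h$ and $h\obr$ are
$\al$-regular.
\end{thm}

\begin{proof}
Take a bi-Lipschitz bijection $\Phi:A\ti A\to A$ with $\Phi(0,0)=0$, and
define $\Psi:X\ti A\to X$ by
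$$
\Psi(x,a)=x-\si(Qx)+\si(\Phi(Qx,a)).
$$
Then $Q\Psi(x,a)=\Phi(Qx,a)$. It follows that $\Psi$ is a bijection,
with
$$
\Psi\obr(y)=(y-\si(Qy)+\si(b),\,a),\qquad\text{where }(b,a)=\Phi\obr(Qy).
$$
Lipschitz maps preserving the base point are $\al$-regular, and so are
their compositions with $\al$-regular maps and sums of $\al$-regular
maps. Hence $\Psi$ and $\Psi\obr$ are $\al$-regular. Compose $\Psi$ with
a bi-Lipschitz bijection $U\to X\ti A$ that sends the base point to
$(0,0)$.
\end{proof}

Section 2 is devoted to verifying these three hypotheses.

\section{Proof of the main theorem}

\begin{thm}[Main Theorem]
Let $0<\al<\log2/\log3$, and let $X$ be a separable $L_1$-predual with
non-separable dual, for example $C[0,1]$ or the Gurari\u\i{} space.
There is a bijection $h:U\to X$ such that $h$ and $h\obr$ are
$\al$-regular.
\end{thm}

\begin{proof}
Parts (a) and (b) give condition (i) of Theorem~\ref{crit}. Parts
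(c)--(e) give (ii) and (iii). The main step is (c).

\medskip
(a) {\it If a separable normed group $G$ is a subspace of a separable
metric space $M$, then $M$ embeds isometrically in a Urysohn group in
such a way that $G$ becomes a subgroup.}

We use the usual Graev-type extension of a norm. Let $\rho$ be a
Kat\v etov function on a non-empty set $E\sbs G$. On $G\oplus\Z z$ put
\begin{equation}\label{graev}
|a+nz|=\inf\Bigl\{\Bigl|a+\sum\varepsilon_ie_i\Bigr|+\sum\rho(e_i)\Bigr\},
\end{equation}
the infimum being taken over finite families of points $e_i\in E$ and
signs $\varepsilon_i=\pm1$ with $\sum\varepsilon_i=n$. This function is
symmetric and subadditive. Since $|e-e'|\le\rho(e)+\rho(e')$, deleting
two terms with opposite signs does not increase the expression in
braces. Hence the norm of $G$ is unchanged, and
$|z-e|=\inf_{e'}(|e'-e|+\rho(e'))=\rho(e)$ for $e\in E$. After dividing
by the elements of norm zero we have a separable normed group which
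contains $G$ and realizes $\rho$.

Adjoin in this way, one after another, the points of a dense sequence in
$M$, each with its distances to $G$ and to the preceding points. Then
perform another sequence of such steps with finite sets $E$. Fix a
countable dense set in each group that appears, and arrange that on
every finite subset of the union of these sets a dense family of
Kat\v etov functions is eventually realized. The completion of the union
of the groups passes Urysohn's test.

\medskip
(b) {\it If $B$ is a complete separable normed group with the ball
property, then $B\ti U$ is bi-Lipschitz equivalent to $U$.}

Let $B'$ be the group of null sequences in $B$ with the supremum norm.
It is complete and separable. It also has the ball property: if all
radii are positive, choose a common point coordinate by coordinate,
taking $0$ for large indices.

Enlarge $B'$ to a Urysohn group $A$ as in (a), using only finite sets
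$E$. At each step a 1-Lipschitz homomorphism $p:G\to B'$ can be
extended: let $p(z)$ be a common point of the balls $B(p(e),\rho(e))$,
$e\in E$. By \eqref{graev} the extension is 1-Lipschitz. Starting from
the identity, we get a 1-Lipschitz homomorphic retraction $p:A\to B'$.
The map $a\mapsto(p(a),a-p(a))$ is a bi-Lipschitz bijection of $A$ onto
$B'\ti\ker p$. Since $B'$ is isometric to $B\ti B'$, the assertion
follows.

Taking for $B$ first $X$ and then a Urysohn group, we obtain
condition~(i).

\medskip
(c) We turn to the extension of homomorphisms defined on spaces $C(K)$.
As $3^\al<2$, we can fix $\theta\in(0,1)$ with
$\kappa=2(1-\theta)^\al-(3-2\theta)^\al>0$. Then
\begin{equation}\label{snow}
\xi^\al+\eta^\al-(\xi+\eta+\ell)^\al\ge\kappa\ell^\al
\qquad\text{whenever }\ell\ge0,\quad\xi,\eta\ge(1-\theta)\ell,
\end{equation}
because the left side is non-decreasing in $\xi$ and $\eta$. In
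particular $\xi^\al,\eta^\al\ge\kappa\ell^\al$. This is the only use of
the bound $\log2/\log3$. Fix $L$ with $L\kappa\ge1$ and
$L(\theta/2)^\al\ge2$.

Suppose we are given a compact metric space $S$ of diameter at most $1$,
a 1-Lipschitz function $u:S\to[0,1]$ with non-empty zero set $S^0$, and
a 1-Lipschitz retraction $\pi$ of $Z=\{u\le1/2\}$ onto $S^0$. Suppose
also that $A$ is a separable normed group, $H>0$, and $F:S\to A$
satisfies
\begin{equation}\label{Fcond}
|F(s)|\le H,\qquad |F(s)-F(s')|\le H\,d(s,s'),\qquad F=F\pi\ \text{ on }Z.
\end{equation}
Consider the metric $\varrho=LH\,d^\al$ on $S$. Call a map from a subset
of $S$ to a Banach space {\it admissible} if it is 1-Lipschitz for
$\varrho$ and bounded in norm by $H$. A real admissible function has an
admissible extension to $S$: extend it as a 1-Lipschitz function and
truncate.

{\it Let $K$ be compact and metrizable, let $Q:C(K)\to A$ be a
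1-Lipschitz homomorphism, and let $\phi:S^0\to C(K)$ be admissible with
$Q\phi=F$ on $S^0$. Then there exist a compact metrizable space $K'$
mapping onto $K$ (so that $C(K)\sbs C(K')$), a Urysohn group
$A'\supset A$, a 1-Lipschitz homomorphism $Q':C(K')\to A'$ extending
$Q$, and an admissible map $\phi':S\to C(K')$ extending $\phi$, such
that $Q'\phi'=F$.}

Let $K'\sbs K\ti C(S)$ consist of the pairs $(t,g)$ such that $g$ is
admissible and $g(s)=\phi(s)(t)$ for all $s\in S^0$. This set is compact
by the Arzel\`a--Ascoli theorem, and it projects onto $K$. The formula
$\phi'(s)(t,g)=g(s)$ defines an admissible extension of $\phi$.

Given $x\in C(K)$ and two finite lists $P,N$ of points of $S$, with
repetitions allowed, put
$$
w=x+\sum_{p\in P}\phi'(p)-\sum_{q\in N}\phi'(q),\qquad
a=Qx+\sum_{p\in P}F(p)-\sum_{q\in N}F(q).
$$
We claim that
\begin{equation}\label{key}
|a|\le\|w\|,
\end{equation}
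and argue by induction on the total length of the lists.

Assume first that all listed points lie in $Z$. For each $t\in K$ the
function $s\mapsto\phi(\pi s)(t)$ on $Z$ extends to some $g$ with
$(t,g)\in K'$. Therefore $\|w\|\ge\|x'\|$, where
$x'=x+\sum_P\phi(\pi p)-\sum_N\phi(\pi q)$. Since $Qx'=a$, we have
\eqref{key}.

Assume now that some listed point lies outside $Z$. We shall delete one
or two entries from the lists, which replaces $w,a$ by $w_0,a_0$. We
shall also find $\delta\ge|a-a_0|$ with the following property:
\begin{equation}\label{gain}
\text{for each }(t,g)\in K'\text{ there is }(t,g')\in K'\text{ with }
w(t,g')\ge w_0(t,g)+\delta.
\end{equation}
The conditions imposed on the deleted entries will be symmetric in $P$
and $N$, so the same argument for $(-x,N,P)$ gives \eqref{gain} for $-w$
and $-w_0$. Then
$\|w\|\ge\|w_0\|+\delta\ge|a_0|+\delta\ge|a|$, as required.

For an entry $s$ of either list, let $\lambda(s)$ be the distance, in
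the metric $d$, from $s$ to the union of $S^0$ and the other list.

{\it Case 1: $\lambda(s)\ge\theta/2$ for some entry $s$.} Delete $s$ and
put $\delta=H$. If $s$ is an entry of $P$, let
$g'=\max\{g,\,H-\varrho(s,\cdot)\}$. This function is admissible,
$g'\ge g$, and $g'(s)=H$. On $N\cup S^0$ we have
$\varrho(s,\cdot)\ge2H$, and hence $g'=g$. This proves \eqref{gain}. If
$s$ is an entry of $N$, use $g'=\min\{g,\,-H+\varrho(s,\cdot)\}$.

{\it Case 2: $\lambda(s)<\theta/2$ for all entries $s$.} Among the
entries with $u(s)>0$ choose one, $s$, for which $\lambda(s)/u(s)$ takes
its least value $\theta_0$. Some entry has $u>1/2$, so
$\theta_0<\theta$. Put $\ell=\lambda(s)=\theta_0u(s)$. Since
$\ell<u(s)\le d(s,S^0)$, the other list has an entry $s'$ with
$d(s,s')=\ell$. Now $u(s')\ge(1-\theta_0)u(s)>0$, and minimality gives
$\lambda(s')\ge\theta_0u(s')\ge(1-\theta)\ell$. Thus we have found
entries $p_0$ of $P$ and $q_0$ of $N$ with
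$$
d(p_0,q_0)=\ell,\qquad\lambda(p_0),\ \lambda(q_0)\ge(1-\theta)\ell.
$$
Delete both and put $\delta=H\ell$. Then $|a-a_0|\le\delta$ by
\eqref{Fcond}.

Below, $p$ ranges over $P\cup S^0$ and $q$ over $N\cup S^0$. We have
$d(p,q)\le d(p,q_0)+\ell+d(p_0,q)$ and $LH\kappa\ell^\al\ge\delta$. So
\eqref{snow} shows that each of the numbers
\begin{equation}\label{three}
\varrho(p_0,q),\qquad\varrho(p,q_0),\qquad
\varrho(p_0,q)+\varrho(p,q_0)-\varrho(p,q)
\end{equation}
is at least $\delta$. Given $(t,g)\in K'$, put
$$
b=\max\Bigl\{-H,\ \sup_p\,\bigl(g(p)-\varrho(p,q_0)\bigr)\Bigr\}.
$$
The bounds on \eqref{three}, together with $|g|\le H$ and
$g(p)\le g(q)+\varrho(p,q)$, give
$$
b+\delta\le H,\qquad b+\delta\le g(q)+\varrho(p_0,q)\quad\text{for all }q.
$$
Consider the admissible function
$$
g'=\min\bigl\{\max\{g,\ b+\delta-\varrho(p_0,\cdot)\},\
b+\varrho(q_0,\cdot)\bigr\}.
$$
It satisfies $g'(p)\ge g(p)$ for all $p$ and $g'(q)\le g(q)$ for all
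$q$. In particular $g'=g$ on $S^0$, so $(t,g')\in K'$. Moreover
$g'(q_0)\le b$, and $g'(p_0)\ge b+\delta$ because
$\varrho(p_0,q_0)\ge\delta$. This proves \eqref{gain}, and with it
\eqref{key}.

By \eqref{key}, the rule $w\mapsto a$ is a well-defined 1-Lipschitz
homomorphism $Q_0:G_0\to A$, where $G_0$ is the subgroup of $C(K')$
generated by $C(K)$ and $\phi'(S)$. On $A\ti C(K')$ put
$$
|(a,y)|=\inf\{|a+Q_0w|+\|y-w\|:w\in G_0\}.
$$
This function is symmetric and subadditive. We have $|(a,0)|=|a|$,
$|(0,y)|\le\|y\|$, and $|(Q_0w,-w)|=0$ for $w\in G_0$. Divide by the
elements of norm zero, embed the result in a Urysohn group $A'$ by (a),
and let $Q'y$ be the class of $(0,y)$. This completes (c).

\medskip
(d) We now construct the group and the homomorphism. Fix $R\ge2$ with
$R^{1-\al}>24^\al$, and put $\tau_j=R^{-j}$ for $j\in\Z$. For each $j$
we shall choose a sequence of {\it centres of level $j$}, of norm at
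most $4R\tau_j$, in a growing group $A$. We first describe the data
attached to one level, omitting the index $j$.

Let $y_0=0,y_1,\dots,y_n$ be the centres chosen so far. Let $S_n$ be the
set of all $s=(s_0,\dots,s_n)\in[0,1]^{n+1}$ such that $\max_is_i=1$,
and $|y_i-y_k|\le4\tau$ whenever $s_is_k>0$. It is compact in the
maximum metric $d$. We identify $S_{n-1}$ with $\{s\in S_n:s_n=0\}$.
For $s\in S_n$ and $a\in A$ put
$$
f_s(a)=\min\{|a-y_i|+2\tau+8\tau(1-s_i):s_i>0\}.
$$
This is a Kat\v etov function on $A$. If $s_k=1$ and $0<s_i\le1/2$, then
the $k$th term does not exceed the $i$th. So only the indices with
$s_i>1/2$ matter, and consequently
\begin{equation}\label{flip}
\|f_s-f_{s'}\|_\infty\le8\tau\,d(s,s')\qquad\text{if }d(s,s')\le1/2.
\end{equation}

We shall maintain a map $F:S_n\to A$ such that
\begin{equation}\label{Fsel}
|F(s)-a|\le f_s(a)\quad(a\in A),\qquad
|F(s)-F(s')|\le\|f_s-f_{s'}\|_\infty.
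\end{equation}
Both conditions survive any enlargement of $A$: the first need only be
checked at the centres, and the right side of the second cannot
decrease. They imply \eqref{Fcond} for $S=S_n$, $n\ge1$, with
$H=20R\tau$, $u(s)=s_n$, and $\pi$ the map that replaces $s_n$ by $0$.
Indeed, $|F(s)|\le f_s(0)\le5R\tau$. This bound gives the Lipschitz
condition when $d(s,s')>1/2$, and \eqref{flip} gives it otherwise.
Finally, $f_s=f_{\pi s}$ if $s_n\le1/2$.

In addition we shall maintain a compact metrizable space $K$ and a
1-Lipschitz homomorphism $Q:C(K)\to A$, common to all levels, and for
each level an admissible map $\phi:S_n\to C(K)$ with $Q\phi=F$. At the
start $A$ is any Urysohn group, $K=[0,1]$ and $Q=0$. Each level has the
single centre $y_0=0$, and $F$ and $\phi$ vanish on the one-point set
$S_0$.

Suppose that a new centre $y_n\in A$ is appended at some level. Represent
$a\in A$ by the function $|\cdot-a|$, and $s\in S_n$ by $f_s$. The
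supremum distance between these functions is a pseudometric on
$A\sqcup S_n$, in which the distance from $s$ to $a$ equals $f_s(a)$. By
\eqref{Fsel}, the map $A\sqcup S_{n-1}\to A$ that is the identity on $A$
and equals $F$ on $S_{n-1}$ is 1-Lipschitz. Embed $A$ isometrically in
$l_\infty(A)$ and extend this map, coordinate by coordinate, to a
1-Lipschitz map $A\sqcup S_n\to l_\infty(A)$. Its image is a separable
metric space containing $A$. By (a), after enlarging $A$ we have an
extension $F:S_n\to A$ satisfying \eqref{Fsel}. Now (c), with
$S^0=S_{n-1}$, enlarges $K$ and $A$ and extends $Q$ and $\phi$. The data
of the other levels remain valid.

Perform an infinite sequence of these steps. Fix a countable dense set
in each of the Urysohn groups obtained, and arrange that for every $j$
each point of these sets of norm at most $4R\tau_j$ eventually becomes a
centre of level $j$. From now on $A$ denotes the completion of the union
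of the groups, and $K$ the inverse limit of the compact spaces. By
Urysohn's test, $A$ is a Urysohn group. The space $K$ is compact,
metrizable and uncountable. The spaces of functions used along the way
have dense union in $C(K)$, so we obtain a 1-Lipschitz homomorphism
$Q:C(K)\to A$. At level $j$ the maps $F$ and $\phi$ are defined on
$\bigcup_nS_n$, and the closure of the set of centres contains the ball
$$
B_j=\{a\in A:|a|\le3\tau_{j-1}\}.
$$

\medskip
(e) It remains to find a section of $Q$. Fix a level $j$. For $a\in B_j$
define
$$
k_i(a)=\min\Bigl\{1,\ \Bigl(2-\frac{|a-y_i|}\tau\Bigr)^+,\
\min_{l<i}\Bigl(\frac{2|a-y_l|}\tau-1\Bigr)^+\Bigr\}.
$$
Functions of this kind, which give priority to earlier centres, are
familiar from point-finite covers and from Aharoni's embedding theorem
\cite{Ah}. Each $k_i$ is $(2/\tau)$-Lipschitz. If $|a-y_l|\le\tau/2$,
then $k_i(a)=0$ for all $i>l$. If $k_i(a)>0$, then $|a-y_i|<2\tau$. For
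the first $i$ with $|a-y_i|\le\tau$ we have $k_i(a)=1$. Thus
$k(a)=(k_i(a))_i$ belongs to $\bigcup_nS_n$, and $f_{k(a)}(a)\le3\tau$.
Put
$$
\si_j(a)=\phi(k(a)),\qquad T_j(a)=a-F(k(a))=a-Q\si_j(a).
$$
By \eqref{Fsel}, $|T_j(a)|\le3\tau_j$, so $T_j$ maps $B_j$ to $B_{j+1}$.

The map $T_j$ is $24$-Lipschitz. Indeed, if $|a-b|\le\tau/4$, then
\eqref{flip} and \eqref{Fsel} give $|T_j(a)-T_j(b)|\le17|a-b|$;
otherwise $|T_j(a)-T_j(b)|\le6\tau\le24|a-b|$. Since $\phi$ is
admissible,
\begin{equation}\label{level}
\|\si_j(a)\|\le20R\tau_j,\qquad
\|\si_j(a)-\si_j(b)\|\le40LR\,\tau_j^{1-\al}|a-b|^\al.
\end{equation}
If $|a|\le\tau_j/2$, then $k(a)$ is the point of $S_0$, so
$\si_j(a)=0$ and $T_j(a)=a$.

Given $a\in A$, choose $m$ with $|a|\le\tau_m/2$, and put
$$
a_m=a,\qquad a_{j+1}=T_j(a_j),\qquad\si(a)=\sum_{j\ge m}\si_j(a_j).
$$
The series converges by \eqref{level}. By the last sentence of the
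preceding paragraph, its sum does not depend on $m$, and $\si(0)=0$. As
$Q\si_j(a_j)=a_j-a_{j+1}$ and $a_j\to0$, we have $Q\si(a)=a$.

Let $a\ne b$, and let $m$ be the largest integer with
$|a|+|b|\le\tau_m/2$. Then $\tau_m<2R(|a|+|b|)$ and
$|a_j-b_j|\le24^{j-m}|a-b|$ for $j\ge m$. Hence \eqref{level} yields
$$
\|\si(a)-\si(b)\|\le40LR\,\tau_m^{1-\al}|a-b|^\al
\sum_{i\ge0}\bigl(24^\al R^{\al-1}\bigr)^i.
$$
The series converges by the choice of $R$, so $\si$ is $\al$-regular.

By the theorems of Lazar--Lindenstrauss and Milyutin quoted in the
introduction, there are bounded linear operators $I:C(K)\to X$ and
$J:X\to C(K)$ with $JI=\mathrm{id}$. The maps $QJ$ and $I\si$ satisfy
conditions (ii) and (iii), and Theorem~\ref{crit} applies.
\end{proof}

\begin{rem}\label{nolip}
Conditions (ii) and (iii) never hold with $\al=1$, whatever the Banach
space $X$. Suppose that $\si$ is Lipschitz, and put
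$\nu(a)=Q(\si(a)/2)$. Then $2\nu(a)=a$, and $\nu$ has a finite least
Lipschitz constant $\Lambda$. For $a\ne b$ let $D=|a-b|$,
$r=|\nu(a)-\nu(b)|$ and $c=\nu(a)+\nu(b)$. We have $|c-a|=|c-b|=r$.
Since $A$ is a Urysohn group, it contains a point $z$ with
$|z-a|=|z-b|=D/2$ and $|z-c|=r+D/2$. But
$$
z-c=(\nu(z)-\nu(a))+(\nu(z)-\nu(b)),
$$
so $r+D/2\le\Lambda D$. Thus $\Lambda-1/2$ is also a Lipschitz constant
for $\nu$, a contradiction. A bi-Lipschitz equivalence between $U$ and a
Banach space, if there is one, must therefore be obtained in another
way.
\end{rem}

\end{document}
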